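\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\str}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Commuting elements in elliptic algebras]
{Commuting elements in elliptic algebras: a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odesskii and Rubtsov found a commuting family of elements of degree $m$
in the elliptic algebra $Q_{2m}(\cE,\eta)$. We prove their theorem
directly from the formula for the product: if a commutator were nonzero,
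its restriction to a suitable line would be a theta function with more
zeros than its order. We also give an explicit formula for the family
and treat points $\eta$ of finite order.
\end{abstract}

\maketitle

\subsection*{Introduction}

The purpose of this paper is to give an elementary proof of the main
theorem of \cite{OR}, which produces commuting Hamiltonians inside an
elliptic algebra. We first recall where the theorem comes from.

The algebras $Q_n(\cE,\eta)$ are due to Sklyanin \cite{Skl} for $n=4$
and to Feigin and Odesskii \cite{FO} in general; see the survey
\cite{Od1}. Their classical limits are bi-hamiltonian \cite{Od2}, which
suggests looking for commuting elements in the algebras themselves. For
$n=2m$, Odesskii and Rubtsov defined elements $f(u)$ of degree $m$ by
prescribing their values on a shifted diagonal. Their theorem
\cite[Thm.~3.1]{OR} states that $[f(u),f(v)]=0$.

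The proof in \cite{OR} works with $\eta$ of infinite order and passes
through the bosonization homomorphisms $\phi_p$. The theorem of Enriquez
and Rubtsov on commuting families in skew fields \cite{ER}, together
with the evaluation of a theta determinant, shows that $\phi_{m-1}$
kills the commutator. The proof then invokes the description of
$\ker\phi_{m-1}$ and the injectivity of $\phi_m$, and reduces the
problem to the vanishing of one coefficient. This reduction and the
final check are stated without details. The determinant method was
recently developed further, for Calogero--Moser and Ruijsenaars
operators, in \cite{GR}. We know of no other proof of the theorem on
$Q_{2m}(\cE,\eta)$.

Our proof needs no skew fields, determinants, representations or
structure theory of the algebra, and no addition formula. The only
outside fact it uses is that a theta function of order $N$ has $N$
zeros. We arrange the variables of the commutator in arithmetic
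progressions, take an extremal arrangement on which it does not vanish,
and move two progressions in opposite directions. The resulting function
of one variable has too many zeros.

Two ingredients are borrowed. The passage to an extremal arrangement
(Lemma \ref{link}) is the Gordon filtration argument of Feigin and
Stoyanovsky \cite{FS}. Together with the splitting rule of Lemma
\ref{split}, it is a standard tool for shuffle algebras, where it is
used to bound the dimensions of commutative subalgebras
\cite{FHHSY,FT}. Also, property (b) in our proof is the final check of
\cite{OR}.

Sections 1 and 2 contain the whole proof in the setting of \cite{OR}.
Section 3 is a supplement. There we construct the elements $f(u)$, whose
existence is taken for granted in \cite{OR}, and extend the theorem to
$\eta$ of finite order. The only points left out are those where
$2m\eta$ has order exactly two, and there the definition of the family
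breaks down.

\section{Elliptic algebras}

\subsection{Theta functions}

Let $\Gamma=\ZZ+\tau\ZZ$ with $\operatorname{Im}\tau>0$, let
$\cE=\CC/\Gamma$, and write $\ee(z)=\exp(2\pi\sqrt{-1}\,z)$. The sign
$\equiv$ means congruence modulo $\Gamma$. By a \emph{theta function of
order $N$} we mean a nonzero entire function $\varphi$ such that
$$
\varphi(t+1)=\varphi(t),\qquad \varphi(t+\tau)=c\,\ee(-Nt)\varphi(t)
$$
for some constant $c\ne0$. By the argument principle, it has exactly $N$
zeros modulo $\Gamma$, counted with multiplicity. As usual, $\theta$ is
the theta function of order one with $\theta(0)=0$ and
$\theta(z+\tau)=\theta(-z)=-\ee(-z)\theta(z)$.

\subsection{Algebra $Q_{2m}(\cE,\eta)$}

Fix $m\ge1$ and $\eta\in\CC$, and put
$$
h=2m\eta .
$$
The component $F_\alpha$ of degree $\alpha$ of $Q_{2m}(\cE,\eta)$
consists of the entire symmetric functions of $z_1,\dots,z_\alpha$ that
are unchanged by $z_1\mapsto z_1+1$ and are multiplied by $\ee(-2mz_1)$
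under $z_1\mapsto z_1+\tau$. We need the product \cite[\S2.2]{OR} only
for $f,g\in F_m$, where it reads
\begin{equation}\label{prod}
f*g=\sum_{I,J} f\bigl(z_I+\tfrac h2\bigr)\,g\bigl(z_J-\tfrac h2\bigr)
\prod_{i\in I,\ j\in J}\frac{\theta(z_i-z_j-h)}{\theta(z_i-z_j)} .
\end{equation}
Here $I$ runs over the $m$-element subsets of $\{1,\dots,2m\}$, $J$ is
its complement, and the shifts apply to every variable. The result lies
in $F_{2m}$: each term has the required quasi-periodicity, and a
symmetric function cannot have a simple pole along $z_i=z_j$.

\subsection{Strings}

From here to the end of Section 2, $\eta$ has infinite order in $\cE$.
The \emph{string} of length $l$ with centre $x$ is the progression
$$
\str xl=\bigl(x-\tfrac{l-1}2h,\ x-\tfrac{l-3}2h,\ \dots,\
x+\tfrac{l-1}2h\bigr).
$$
It is empty if $l=0$. For $G\in F_{2m}$ and a sequence
$\la=(\la_1,\dots,\la_r)$ of positive integers with sum $2m$, put
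$$
G_\la(x_1,\dots,x_r)=G\bigl(\str{x_1}{\la_1},\dots,\str{x_r}{\la_r}\bigr).
$$
Since $G$ is symmetric, we may reorder the parts $\la_i$ freely. Let
$U\subset\CC^r$ be the dense open set where points of different strings
are distinct modulo $\Gamma$.

\begin{lemma}\label{split}
For $f,g\in F_m$ and $x\in U$,
$$
(f*g)_\la(x)=\sum_{p,q}K_{p,q}(x)\,f(A)\,g(B).
$$
The sum is over the splittings $\la_i=p_i+q_i$ into nonnegative integers
with $\sum p_i=\sum q_i=m$. The coefficient $K_{p,q}$ is holomorphic on
$U$ and independent of $f,g$, and
$$
A=\Bigl(\str{x_i+\tfrac{1-q_i}2h}{p_i}\Bigr)_{1\le i\le r},\qquad
B=\Bigl(\str{x_i+\tfrac{p_i-1}2h}{q_i}\Bigr)_{1\le i\le r}.
$$
\end{lemma}

\begin{proof}
No denominator in (\ref{prod}) vanishes on $U$. A term is zero if
$z_i=z_j+h$ for some $i\in I$, $j\in J$. In the other terms, $I$ takes
an initial segment of each string and $J$ takes the rest. Shifting these
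segments by $h/2$ and $-h/2$ gives $A$ and $B$.
\end{proof}

Call $\la$ \emph{extremal} for $G$ if it maximizes $\sum\la_i^2$ among
the sequences for which $G_\la$ is not identically zero. Every $G\ne0$
has an extremal sequence, because $G_{(1,\dots,1)}=G$.

\begin{lemma}\label{link}
Let $\la$ be extremal for $G$, and let $i\ne j$, $\la_i\ge\la_j$. Then
$G_\la$ vanishes whenever
$$
x_i-x_j\equiv\pm\bigl(\tfrac{\la_i-\la_j}2+d\bigr)h,\qquad
d=1,\dots,\la_j .
$$
These $2\min(\la_i,\la_j)$ values are distinct and nonzero modulo
$\Gamma$.
\end{lemma}

\begin{proof}
By quasi-periodicity we may replace the congruence by an equality. Then
the $j$-th string extends the $i$-th by $d$ points. The two can be
regrouped into their union and their intersection, which are strings of
lengths $\la_i+d$ and $\la_j-d$. This increases the sum of squares, so
$G$ vanishes there. The last assertion holds because $h$ has infinite
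order.
\end{proof}

\section{Commuting elements in the algebra $Q_{2m}(\cE,\eta)$}

\subsection{The family}

Fix $a,b\in\CC$ and a theta function $\Psi$ of order $m+5$. For
$y=(y_1,\dots,y_{m-2})$ write $Y=\sum y_k$, and put
\begin{align*}
W(x,y)={}&\Psi(x)\,\theta(x+Y+a)\prod_k\theta(x+y_k+b)\\
&\times\prod_k\theta\bigl(y_k-x-\tfrac32h\bigr)
\theta\bigl(y_k-x+\tfrac32h\bigr)\prod_{k\ne l}\theta(y_k-y_l-h).
\end{align*}
Let $\cH$ be the space of all $f\in F_m$ such that
\begin{equation}\label{diag}
f\bigl(\str x2,y\bigr)=W(x,y)\,P_f(y)
\end{equation}
for some entire function $P_f$ that does not depend on $x$. For $m=1$
there is no condition, and $\cH=F_1$.

The elements $f(u)$ of \cite[\S3.1]{OR} are defined by (\ref{diag}) with
\begin{equation}\label{Pu}
P_{f(u)}(y)=\ee(\kappa Y)\,\theta(u+Y-a-b)\prod_k\theta(u-y_k).
\end{equation}
The integer $\kappa$ plays no role in the proof (see Remark
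\ref{misprint}). To compare the notations, put $z_1=x-h/2$ and
$z_{k+1}=y_k$ in \cite{OR}. The constants called $a,b$ there are our
$a+h/2$, $b+h/2$. The shift in the argument of $\Psi$ and the
exponential in $z_1$ are absorbed in our $\Psi$. The Casimir elements,
which may be added freely to $f(u)$, belong to $\cH$ and have $P_f=0$.

\begin{thm}\label{main}
Let $\eta$ have infinite order. Any two elements of $\cH$ commute in
$Q_{2m}(\cE,\eta)$. In particular, $[f(u),f(v)]=0$ for all $u,v\in\CC$.
\end{thm}

\subsection{Proof of the theorem}

Let $f,g\in\cH$ and $G=f*g-g*f$. By Lemma \ref{split},
\begin{equation}\label{comm}
G_\la=\sum_{p,q}K_{p,q}\,\bigl(f(A)g(B)-g(A)f(B)\bigr)
\quad\text{on }U.
\end{equation}
The second line of the formula for $W$ shows that an element of $\cH$
vanishes if its arguments contain a string of length $3$, or two strings
of length $2$. So we keep in (\ref{comm}) only the terms satisfying
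\begin{equation}\label{adm}
\text{each of $p,q$ has all entries $\le2$ and at most one entry $2$.}
\end{equation}

\subsubsection{Four properties of the commutator}
Each of the following is checked term by term in (\ref{comm}). We write
$2^s$ for $s$ parts equal to $2$.

\medskip
(a) \emph{If $G_\la\ne0$, then $\sum_i\max(\la_i-2,0)\le2$.}

Otherwise no splitting satisfies (\ref{adm}).

\medskip
(b) \emph{$G_{(2^m)}=0$.}

If $p=q=(1,\dots,1)$, then $A=B$ and the term is zero. In any other term
there are indices $i,j$ with $(p_i,q_i)=(2,0)$ and $(p_j,q_j)=(0,2)$,
and all other strings split as $(1,1)$. Then
$A=(\str{x_i+h/2}2,y)$ and $B=(\str{x_j-h/2}2,y)$ with the same
$y=(x_k)_{k\ne i,j}$. By (\ref{diag}), both $f(A)g(B)$ and $g(A)f(B)$
equal
$$
W\bigl(x_i+\tfrac h2,y\bigr)\,W\bigl(x_j-\tfrac h2,y\bigr)\,P_f(y)P_g(y).
$$

\medskip
(c) \emph{If $\la_i=3$, then $G_\la$ is divisible on $U$ by
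$\Psi(x_i)\prod_{k:\,\la_k=2}\theta(x_i+x_k+b)$.}

Here $(p_i,q_i)$ is $(2,1)$ or $(1,2)$. So $A$ or $B$ contains
$\str{x_i}2$, which gives the factor $\Psi(x_i)$. For each $k$ with
$\la_k=2$, condition (\ref{adm}) leaves four possibilities:
$$
\begin{array}{cc|l}
(p_i,q_i)&(p_k,q_k)&\\ \hline
(2,1)&(1,1)&A\text{ contains }\str{x_i}2\text{ and }x_k\\
(1,2)&(1,1)&B\text{ contains }\str{x_i}2\text{ and }x_k\\
(2,1)&(0,2)&B\text{ contains }\str{x_k-h/2}2\text{ and }x_i+h/2\\
(1,2)&(2,0)&A\text{ contains }\str{x_k+h/2}2\text{ and }x_i-h/2
\end{array}
$$
In each of them $W$ supplies the factor $\theta(x_i+x_k+b)$.

\medskip
(d) \emph{If $r=m$ and $\la_j=1$, then $G_\la$ is divisible on $U$ by
$\theta\bigl(\sum_{i\ne j}x_i+a\bigr)$.}

Suppose $(p_j,q_j)=(0,1)$. The other $m-1$ entries of $p$ have sum $m$,
so by (\ref{adm}) they are $2,1,\dots,1$ in some order. Since
$\sum_{i\ne j}(1-q_i)=0$, the centres of these strings of $A$ add up to
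$\sum_{i\ne j}x_i$. Thus the factor $\theta(x+Y+a)$ of $W$ is the one we
want. If $(p_j,q_j)=(1,0)$, use $B$ in the same way.

\subsubsection{The extremal sequence}
Suppose that $G\ne0$, and let $\la$ be extremal for $G$. A string of
even length is a union of strings of length $2$, so by (b) some part of
$\la$ is odd. The number of odd parts is even. By (a), each of them is
$1$ or $3$, at most two are $3$, and a part $3$ excludes all parts
larger than $3$. After reordering, $\la$ is therefore one of
$$
(1,1,\la_3,\dots,\la_r),\qquad (3,3,2^{m-3}),\qquad (3,1,2^{m-2}).
$$
In the first case $r\ge m$, because (a) gives
$2m-2r=\sum(\la_i-2)\le-1-1+2=0$.

\subsubsection{Counting zeros}
Fix a generic $x\in\CC^r$ and put
$$
\varphi(t)=G_\la(x_1+t,\ x_2-t,\ x_3,\dots,x_r).
$$
Each moving argument of $G$ contributes $2m$ to the order, so $\varphi$
is a theta function of order $N=2m(\la_1+\la_2)$. A congruence
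$2t\equiv c$ has four solutions modulo $\Gamma$. Hence Lemma \ref{link}
provides
$$
L=8\min(\la_1,\la_2)+2\sum_{k\ge3}
\bigl(\min(\la_1,\la_k)+\min(\la_2,\la_k)\bigr)
$$
zeros of $\varphi$. Further zeros come from (c), and from (d) with
$j=2$. For $\la=(3,1,2^{m-2})$, property (b) gives four more, at
$x_1+t\equiv x_2-t$. Indeed, $\str w3$ and $\str w1$ regroup into
$\str{w-h/2}2$ and $\str{w+h/2}2$. The count is as follows.
{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\la&N&L&\text{further zeros}&\text{total}\\ \hline
(1,1,\dots),\ r>m&4m&4r&0&4r\\
(1,1,\dots),\ r=m&4m&4m&1&4m+1\\
(3,3,2^{m-3})&12m&8m&2(m+5)+2(m-3)&12m+4\\
(3,1,2^{m-2})&8m&6m-4&(m+5)+(m-2)+4&8m+3
\end{array}
$$}

No zero has been counted twice. Each has the form
$t=\ell(x)+\text{const}$ with $\ell$ linear. For Lemma \ref{link} and
(b), the form $\ell$ is one of
\begin{equation}\label{forms}
\tfrac12(x_2-x_1),\qquad x_k-x_1,\qquad x_2-x_k\qquad(k\ge3),
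\end{equation}
and zeros with the same $\ell$ are distinct by the last assertion of
that lemma. For (c) it is one of $-x_1$, $x_2$, $-x_1-x_k$, $x_2+x_k$,
and for (d) it is $-\sum_{i\ne2}x_i$. Within a row of the table these
forms are all different, so they give different zeros for generic $x$.
Moreover, our line leaves $U$ only at points whose $\ell$ is in the list
(\ref{forms}). So the points supplied by (c) and (d) do lie in $U$, and
the zeros of $\Psi$ count with their multiplicities.

In every row the total exceeds $N$. This contradiction shows that
$G=0$. \qed

\section{Explicit formulas and examples}

In this section $m\ge2$, and $\eta$ may have finite order.

\subsection{A residue formula for $f(u)$}

We use the odd function $\vt(z)=\ee(-z/2)\theta(z)$ and abbreviate
$\vt(w+c)\vt(w-c)$ to $\vt(w\pm c)$. For $k\in\ZZ$,
$$
\vt(w+k)=(-1)^k\vt(w),\qquad
\vt(w+k\tau)=(-1)^k\ee(-kw-k^2\tau/2)\vt(w).
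$$
This gives a convenient rule. Let $\ell_j$ be affine functions whose
linear parts have integer coefficients, and let $\epsilon_j=\pm1$. Then
the multipliers of $\prod\vt(\ell_j)^{\epsilon_j}$ under lattice shifts
depend only on the nonconstant part of $\sum\epsilon_j\ell_j^2$. We call
this polynomial the \emph{index} of the product.

Write $Z=\sum z_k$ and $D(z)=\prod_{k\ne l}\vt(z_k-z_l-h)$. An entire
symmetric function $f$ lies in $F_m$ exactly when $\ee(-mZ)f$ has the
multipliers of index $2m\sum z_k^2$. Imposing the resulting multipliers
on (\ref{diag}) and (\ref{Pu}) fixes $\kappa$ and the sum of the zeros
of $\Psi$. Up to a nonzero factor depending only on $u$, the
prescription becomes
\begin{equation}\label{norm}
\begin{aligned}
f(u)\bigl(\str x2,y\bigr)={}&\ee(2mx+mY)\,\psi(x)\,\vt(x+Y+a)\,
\vt(u+Y-a-b)\\
&\times D(y)\prod_k\vt(x+y_k+b)\,\vt\bigl(y_k-x\pm\tfrac32h\bigr)\,
\vt(u-y_k),
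\end{aligned}
\end{equation}
where $\psi(x)=\prod_{s=1}^{m+5}\vt(x-c_s)$ and $\sum c_s=a+(m-2)b$.

\begin{remark}\label{misprint}
Formula (\ref{norm}) corrects two misprints in the arXiv version of
\cite{OR}. The coefficient $\kappa$ should be $m-2$ rather than $1$, and
the summand $4m^2\eta$ in the argument of $\Psi$ should also be divided
by $m+5$. Theorem \ref{main} covers both the printed and the corrected
formula.
\end{remark}

Let $2h\notin\Gamma$. If $f\in F_m$ vanishes for $z_2=z_1+h$, then
$f=\ee(mZ)D(z)\chi$, where $\chi$ is entire of index $2Z^2$. Such a
$\chi$ is elliptic, and so constant, along each line
$(z_k+t,z_l-t)$. It is thus a function of $Z$ with the multipliers of
$\vt(Z)^2$. These $f$ form the two-dimensional space of Casimir
elements, and (\ref{norm}) determines $f(u)$ modulo this space.

To construct $f(u)$, consider
\begin{align*}
\omega(x)={}&\psi(x)\,\frac{\vt(Z-x+a)\,\vt(u+Z-2x-a-b)}
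{\vt(2x+b\pm\frac h2)\,\vt(u-x\pm\frac h2)}\\
&\times D(z)\prod_{k=1}^m
\frac{\vt(x+z_k+b)\,\vt(u-z_k)}{\vt(z_k-x\pm\frac h2)} .
\end{align*}
Expanding the squares shows that its index in the variables $x,z$ is
$2m\sum z_k^2$. In particular, $\omega$ is elliptic in $x$. Let $R$ be
the sum of its residues at the $m+5$ points of $\cE$ given by
\begin{equation}\label{poles}
x\equiv z_k-\tfrac h2,\qquad x\equiv u+\tfrac h2,\qquad
2x+b\equiv\tfrac h2 .
\end{equation}
Sums of a similar shape occur as zero-order terms of difference
operators of van Diejen type; compare \cite{RR,NNR}.

\begin{prop}\label{exist}
Suppose that none of $2h$, $2u+b+\frac32h$, $2u+b-\frac32h$ lies in
$\Gamma$. Then
$$
f^0(u)=\frac{\vt'(0)\,\vt(h)^2}{\vt(2h)}\,\ee(mZ)\,R
$$
belongs to $F_m$, depends holomorphically on $h$, and satisfies
(\ref{norm}).
\end{prop}

\begin{proof}
The function $f^0(u)$ is symmetric and has the right multipliers. Being
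locally a contour integral, $R$ is holomorphic in $(z,h)$ as long as no
point (\ref{poles}) meets one of the remaining poles $x\equiv z_l+h/2$,
$x\equiv u-h/2$, $2x+b\equiv-h/2$. Under our assumptions such a meeting
occurs only on the hypersurfaces
$$
z_k-z_l\equiv h,\qquad z_k\equiv u,\qquad 2z_k+b\equiv\pm\tfrac h2 .
$$
At a generic point of one of them, each residue concerned acquires one
simple zero in its denominator. This zero is cancelled by $D(z)$,
$\vt(u-z_k)$ or $\vt(x+z_k+b)$ respectively. So $R$ has no polar divisor
and is holomorphic.

Now put $z=(\str x2,y)$ with $x,y$ generic. The factor
$\vt(z_2-z_1-h)$ of $D(z)$ kills every residue except the one at
$z_2-h/2=x$. In that residue, the numerators with $k=1,2$ cancel
$\vt(2x+b\pm\frac h2)\vt(u-x\pm\frac h2)$. The denominators with $k=1,2$
and the factors $\vt(z_2-z_1-h)\vt(z_1-z_2-h)$ together contribute
$\vt(2h)/(\vt'(0)\vt(h)^2)$. The rest of $D(z)$ equals
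$$
D(y)\prod_k\vt\bigl(y_k-x\pm\tfrac12h\bigr)\,
\vt\bigl(y_k-x\pm\tfrac32h\bigr),
$$
and cancels the remaining denominators. What is left is (\ref{norm}).
\end{proof}

The right side of (\ref{norm}) is continuous in $u$, and $F_m$ is
finite-dimensional. So at an excluded value of $u$ the right side is a
linear combination of its values at allowed ones. Consequently, when
$2h\notin\Gamma$, the element $f(u)$ exists for every $u$, and every
choice of it is a linear combination of Casimir elements and elements
$f^0(u')$.

\subsection{Points of finite order}

\begin{cor}
Suppose that the order of $h=2m\eta$ in $\cE$ is not exactly two. Then
any elements $f(u)\in F_m$ satisfying (\ref{norm}) commute with each
other.
\end{cor}

\begin{proof}
Let $2h\notin\Gamma$. It suffices to treat the elements $f^0(u')$ and
$\ee(mZ)D(z)\chi(Z)$. With all other data fixed, they depend
holomorphically on $h$. They commute for nearby $h$ of infinite order by
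Theorem \ref{main}, and we pass to the limit in (\ref{prod}).

If $h\in\ZZ+k\tau$ with $k\in\ZZ$, quasi-periodicity turns (\ref{prod})
into
$$
f*g=c\,\ee\bigl(-mk(z_1+\dots+z_{2m})\bigr)
\sum_{I,J}f\bigl(z_I-\tfrac h2\bigr)g\bigl(z_J-\tfrac h2\bigr),
$$
with a constant $c$ independent of $f,g$. So in this case all elements
of $F_m$ commute.
\end{proof}

\begin{remark}
If $h$ has order exactly two, values on the diagonal no longer determine
an element modulo the two Casimirs, as the definition in \cite{OR}
requires. Indeed, let $\vt_*$ be the even Jacobi theta function
vanishing at $h$. The multipliers of $\vt_*/\vt$ are signs. Multiplying
$\prod_{k<l}(\vt_*/\vt)(z_k-z_l)$ by antisymmetric entire functions with
the appropriate multipliers, we get $\binom{2m}m>2$ independent elements
of $F_m$ that vanish on the diagonal. We make no assertion in this case.
\end{remark}

\subsection{Low-dimensional examples}

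Let $\eta$ have infinite order. For $m=2$, a nonzero restriction
$f(\str x2)$ is a theta function of order $8$, so it can always be
written as $\Psi(x)\theta(x+a)$. Theorem \ref{main} then recovers the
fact that the two Casimirs of the Sklyanin algebra commute with all of
$F_2$.

For $m=3$, the last three rows of the table are $\la=(1,1,4)$, $(3,3)$
and $(3,1,2)$. The function $\varphi$ would have order $12$, $36$ or
$24$, and at least $13$, $40$ or $27$ zeros respectively.

\section{Discussion and future problems}

The proof shows that the particular dependence on $u$ in (\ref{Pu}) is
irrelevant to commutativity. What matters is that all elements of $\cH$
share the factor $W$, and that the quotient $P_f$ does not depend on the
centre of the string. The first fact gives (a), (c) and (d), and the
second gives (b).

The argument uses the evenness of $n=2m$ from the start, since the shift
$m\eta$ in the product is half the step of a string. It does not address
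two questions raised in \cite{OR}: the construction of similar families
for odd $n$, and the comparison of their classical limits with the
Hamiltonians of the Lenard scheme of \cite{Od2}.

\end{document}
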